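\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\J}{\mathbb J}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{Exact values of the Kuttner--Golubov function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For $0<\lambda<2$, let $k_d(\lambda)$ be the least exponent $\kappa$
for which $(1-|t|^\lambda)_+^\kappa$ is positive definite on
$\mathbb R^d$. Its determination is the Kuttner--Golubov problem.
We prove that
$$
k_d(\lambda)=\lambda+\frac{d-1}{2}
$$
on an explicit interval reaching beyond $\lambda=1$ in every dimension
$d\geq2$. For $d=2,3$ we find the exact range of this formula, and show
that $k_d$ has infinitely many points of nondifferentiability just
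outside it. As $d\to\infty$, the formula holds up to a distance of order
$d^{-2/3}$ from $\lambda=2$. The sharp constant, and the scaling limit of
$k_d$ in that window, are determined by a convolution of the Airy
function with stable densities.
\end{abstract}
\maketitle

\section{Introduction}

In his 1944 article \emph{On the Riesz means of a Fourier series (II)},
Kuttner \cite{Kuttner} studied which Riesz means preserve positivity.
In $d$ variables the question is whether
\begin{equation}\label{eq:phi}
(1-|t|^\lambda)_+^\kappa,\quad t\in\mathbb R^d,
\end{equation}
is positive definite. This never happens for $\lambda\geq2$. For
$0<\lambda<2$ it happens exactly when $\kappa\geq k_d(\lambda)$, for a
finite threshold $k_d(\lambda)$ \cite{Kuttner,Golubov}. Finding this
threshold is the Kuttner--Golubov problem; see \cite{Gneiting,JMR} and
\cite[Section~7]{ChoPark}.

The behaviour of the Fourier transform at infinity gives the classical
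lower bound
\begin{equation}\label{eq:lower}
k_d(\lambda)\geq\lambda+\frac{d-1}2 .
\end{equation}
Equality holds at $\lambda=1$ \cite{Askey,Golubov}. For $d=1$, Kuttner
showed that it holds nowhere else. Upper bounds were obtained by Gneiting
\cite{Gneiting}, and numerical bounds for $d=1$ by Gneiting, Konis, and
Richards \cite{GKR}. Misiewicz and Richards \cite{MR} and Cho, Chung, and
Yun \cite{CCY1} treated \eqref{eq:phi} within a larger family of Bessel
integrals. Equality in \eqref{eq:lower} for
$\lambda\leq1\leq\lambda+(d-1)/2$ can be deduced from the criterion of Cho
and Yun \cite[Theorem~4.1]{CCY2}, and we do not claim that case as new.
To our knowledge, no value of $k_d(\lambda)$ with $\lambda>1$ has been
published.

The same family of integrals contains the Askey--Szeg\H{o} problem,
whose boundary curve Castillo and Yakubovich \cite{CY} proved to be
analytic and strictly convex. The Kuttner--Golubov boundary has a
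different shape. In every dimension $d\geq2$ it contains a straight
segment, and for $d=2,3$ it is not differentiable.

\begin{theorem}\label{thm:main}
For an integer $d\geq2$ and $0<\lambda<2$, let $k_d(\lambda)$ be the least
$\kappa>0$ for which \eqref{eq:phi} is positive definite.
\begin{enumerate}
\item[(i)] If $d\geq3$ and $0<\lambda\leq6/5$, then
$k_d(\lambda)=\lambda+(d-1)/2$.
\item[(ii)] One has $k_3(\lambda)=\lambda+1$ if and only if
$$
(\lambda+1)\sin\frac{\pi\lambda}2\geq\lambda^{\lambda+1},
$$
that is, for $0<\lambda\leq\lambda_3\approx1.346$. One has
$k_2(\lambda)=\lambda+1/2$ if and only if
$$
\sqrt\pi\,\Gamma(1+\lambda/2)\,(2/\lambda)^{\lambda-1/2}
\geq\Gamma(1-\lambda/2)\,\Gamma(\lambda+1/2),
$$
that is, for $\lambda_2^-\leq\lambda\leq\lambda_2$, where
$\lambda_2^-\approx0.351$ and $\lambda_2\approx1.27$.
\item[(iii)] For $d=2,3$, the function $k_d$ fails to be differentiable at
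a sequence of points decreasing to $\lambda_d$.
\end{enumerate}
\end{theorem}

In high dimension the formula covers almost the whole range of
$\lambda$. For $b\geq0$ and $c>0$, put
\begin{equation}\label{eq:Psi}
\Psi_{b,c}(Y)=\frac1\pi\int_0^\infty e^{-b\xi^2/2-\pi c\xi/2}
\cos\Bigl(\xi Y-\frac{\xi^3}3+c\,\xi\log\xi\Bigr)\,d\xi,
\end{equation}
and let $b(c)$ be the least $b\geq0$ for which $\Psi_{b,c}\geq0$ on
$\mathbb R$.

\begin{theorem}\label{thm:high}
The function $b(c)$ is finite, and there is $c_*\in(0,\infty)$ such that
$b(c)=0$ if and only if $c\geq c_*$. Put $\omega=(d/2)^{2/3}$.
\begin{enumerate}
\item[(i)] For each $c>c_*$ and all sufficiently large $d$,
$$
k_d(\lambda)=\lambda+\frac{d-1}2,\quad 0<\lambda\leq2-\frac{2c}\omega .
$$
\item[(ii)] For each $c>0$, as $d\to\infty$,
$$
k_d\Bigl(2-\frac{2c}{\omega}\Bigr)=\frac d2+\{b(c)+o(1)\}\,\omega .
$$
\end{enumerate}
\end{theorem}

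Thus, for every fixed $\lambda<2$, the problem has the answer
$\lambda+(d-1)/2$ in all sufficiently high dimensions. The constant $c_*$
in part (i) cannot be lowered.

The proofs treat the Taylor coefficients of the Fourier transform as
moments. For $\lambda\leq1$ this writes the transform as an average of
squares of one Bessel function, in the spirit of Gasper \cite{Gasper}.
For $\lambda>1$ a zero of the moment function obstructs this, and we
absorb that zero into a sum of two squares. A second moment comparison
lowers $\lambda$ while raising a real dimension $d$ by the same amount.
It reduces Theorem~\ref{thm:high}(i) to a single scaling limit.

Section~\ref{sec:transform} sets up these comparisons.
Section~\ref{sec:argument} proves both theorems from four propositions.
Three of them are established in
Sections~\ref{sec:low}--\ref{sec:high}. The only numerical input, apart
from a few constants, is the short table in Section~\ref{sec:table}.

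The problem is not solved for all parameters. We do not locate the end of
the straight segment in an individual dimension $d\geq4$, we do not
evaluate $c_*$, and we give no formula for $k_2,k_3$ outside their
segments. The case $d=1$ is not considered.

\section{The Fourier transform and a mixing principle}\label{sec:transform}

From now on $d\geq2$ may be real. We write $\psi=\Gamma'/\Gamma$,
$\J_\nu(x)={}_0F_1(;\nu+1;-x^2/4)$, and $j_\nu$ for the first positive zero
of $J_\nu$. Put
$$
\alpha=\frac\lambda2,\quad \beta=1-\alpha,\quad a=\frac{d+\lambda}2,\quad
\delta=\kappa-\lambda-\frac{d-1}2,\quad \sigma=\kappa+\frac d2,
$$
so that $\kappa=a+\frac12-\beta+\delta$. For integer $d$, Bochner's theorem
shows that \eqref{eq:phi} is positive definite exactly when
$$
F(x)=\int_0^1(1-t^\lambda)^\kappa\,t^{d-1}\,\J_{d/2-1}(xt)\,dt
$$
is nonnegative for $x>0$. Termwise integration gives
$F=\frac12\Gamma(d/2)\Gamma(\kappa+1)S[m]$, where
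$$
S[m](x)=\sum_{j=0}^\infty\frac{(-x^2/4)^j}{j!}\,m(a+j),\quad
m(z)=\frac{\Gamma(z/\alpha)}{\Gamma(z+\beta)\Gamma(\kappa+z/\alpha)} .
$$

Say that a positive function $q$ on $(0,\infty)$ has \emph{density} $Q$ if
$-q'(z)/q(z)=\int_0^\infty e^{-zt}Q(t)\,dt$. Densities add under
multiplication. With $g_\kappa(t)=(1-e^{-\kappa t})/(1-e^{-t})$, the functions
$$
\frac{\Gamma(z/\alpha)}{\Gamma(\kappa+z/\alpha)},\quad
\frac{\Gamma(z+u)}{\Gamma(z+v)},\quad \frac1{z+u}
$$
have densities $g_\kappa(\alpha t)$, $(e^{-ut}-e^{-vt})/(1-e^{-t})$, and
$e^{-ut}$. Note that $g_\kappa$ is nonincreasing when $\kappa\geq1$.

A function with nonnegative density is completely monotone, hence the
Laplace transform of a positive measure $\mu$ on $[0,\infty)$
\cite[Chapters~1 and~5]{SSV}. If $m_1/m_2$ is such a function, comparison
of Taylor coefficients gives
\begin{equation}\label{eq:mix}
S[m_1](x)=\int e^{-at}S[m_2](xe^{-t/2})\,d\mu(t).
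\end{equation}

Parts (a) and (b) of the next lemma are forms of the classical
consistency theorems for Riesz means.

\begin{lemma}[Three comparisons]\label{lem:compare}
\begin{enumerate}
\item[(a)] If $F\geq0$, then $F>0$ for every larger $\kappa$.
\item[(b)] The function $P(z)=m(z)\Gamma(z+\beta+\kappa)$ has a density $Q$ with
\begin{equation}\label{eq:Q}
0\leq Q(t)\leq\frac{\beta}{\alpha}\,\frac{e^{\alpha t}}t .
\end{equation}
Moreover, $F$ decreases on $[0,j_{\sigma+1}]$.
\item[(c)] Let $1\leq\lambda'<\lambda<2$ and $d'+\lambda'=d+\lambda$. If
$F\geq0$ for $(d,\lambda)$ with $\delta=0$, then $F\geq0$ for
$(d',\lambda')$ with $\delta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\kappa'>\kappa$, the beta integral represents
$\Gamma(\kappa+z/\alpha)/\Gamma(\kappa'+z/\alpha)$ as the Laplace transform
of a positive function. Apply \eqref{eq:mix}.

(b) The density is $Q(t)=e^{\alpha t}\{h(\alpha t)-h(t)\}$, where
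$$
h(t)=\frac{1-e^{-\kappa t}}{t}\cdot\frac t{e^t-1}.
$$
Both factors decrease, and $-h'(t)\leq e^t/(e^t-1)^2\leq t^{-2}$. This
gives \eqref{eq:Q}. Since $a+\beta+\kappa=\sigma+1$, formula \eqref{eq:mix}
makes $F$ a positive mixture of the functions $\J_\sigma(rx)$, $0<r\leq1$.
Each of them decreases on $[0,j_{\sigma+1}]$.

(c) Here $a$ is fixed and $\kappa=a+\alpha-\frac12\geq1$. The quotient of
the two functions $m$ has density $q_{\alpha'}-q_\alpha$, where
$q_\alpha(t)=g_\kappa(\alpha t)-e^{-(1-\alpha)t}/(1-e^{-t})$. Since
$g_\kappa'\leq0$,
$$
\frac{dq_\alpha}{d\alpha}\leq
\frac{\alpha te^{-\alpha\kappa t}}{1-e^{-\alpha t}}
-\frac{te^{-(1-\alpha)t}}{1-e^{-t}}\leq0 .
$$
The last step uses $1-e^{-\alpha t}\geq\alpha(1-e^{-t})$ and
$\alpha\kappa\geq1-\alpha$.
\end{proof}

Put $\nu=d/2-1$. The integral
$I(x)=\int_0^1(1-t^\lambda)^\kappa t^{\nu+1}J_\nu(xt)\,dt$ has the sign of
$F(x)$. Write $J_\nu=\Re H^{(1)}_\nu$ and move the path to the vertical rays
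from $0$ and $1$. This gives $I=N-\Re B$, where
\begin{equation}\label{eq:NB}
\begin{aligned}
N(x)&=\frac2\pi\int_0^\infty\Im\bigl[(1-s^\lambda e^{-i\pi\alpha})^\kappa\bigr]
s^{\nu+1}K_\nu(xs)\,ds,\\
B(x)&=\int_1^{1+i\infty}(1-t^\lambda)^\kappa t^{\nu+1}H^{(1)}_\nu(xt)\,dt .
\end{aligned}
\end{equation}
We use the moments \cite[Section~10.43]{DLMF}
\begin{equation}\label{eq:Kmom}
\int_0^\infty s^{u+\nu+1}K_\nu(xs)\,ds
=2^{u+\nu}\,\Gamma\Bigl(1+\frac u2\Bigr)\Gamma\Bigl(\frac{d+u}2\Bigr)x^{-u-\nu-2}.
\end{equation}
Expansion at $s=0$ and Watson's lemma at $t=1$ give, as $x\to\infty$,
\begin{equation}\label{eq:asym}
N=N_0\{1+O(x^{-\lambda})\},\quad
B=B_0e^{i(x+\varphi)}\Bigl\{1+\frac{i\varphi_1}x+O(x^{-2})\Bigr\}.
\end{equation}
Here $\varphi,\varphi_1$ are real analytic functions of the parameters, and
$$
B_0=\sqrt{\frac2\pi}\,\frac{\lambda^\kappa\Gamma(\kappa+1)}{x^{\kappa+3/2}},\quad
N_0=\Theta x^\delta B_0,\quad
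\Theta=\frac{\sqrt\pi\,2^{-\delta}\,\Gamma(a)}{\Gamma(\beta)\Gamma(\kappa)}\,
\alpha^{1-\kappa}.
$$
The expansions are locally uniform in the parameters and may be
differentiated. They imply \eqref{eq:lower}. They also show that equality in
\eqref{eq:lower} requires $\Theta_d(\lambda)\geq1$, where $\Theta_d$ is the
value of $\Theta$ at $\delta=0$.

For $d=2,3$ this is the condition in Theorem~\ref{thm:main}(ii); in
particular, the reflection and duplication formulas give
$\Theta_3=(\lambda+1)\lambda^{-\lambda-1}\sin\pi\alpha$. Both functions are
strictly log-concave, because
\begin{align*}
(\log\Theta_2)''&=\frac{\psi'(1+\alpha)-\psi'(1-\alpha)}4
-\psi'\Bigl(\lambda+\frac12\Bigr)-\frac1\lambda-\frac1{2\lambda^2}<0,\\
(\log\Theta_3)''&=\frac1{\lambda^2}-\frac{\pi^2}{4\sin^2\pi\alpha}
-\frac1\lambda-\frac1{(\lambda+1)^2}<0 .
\end{align*}
Also $\Theta_3(0+)=\pi/2$. The values in Section~\ref{sec:table} show that
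$0.35<\lambda_2^-<0.36$, $1.25<\lambda_2<1.28$, and $1.3<\lambda_3<1.35$.

\section{The positivity argument}\label{sec:argument}

\subsection{One square and two squares}

\begin{proposition}\label{prop:squares}
Let $\delta=0$. Then $F\geq0$ if $\lambda\leq1\leq\kappa$, and also if
$\lambda=6/5$ and $a\geq5/2$.
\end{proposition}

\begin{proof}
Put $\gamma=\frac12-\beta=\kappa-a$ and
$$
m_0(z)=\frac{\Gamma(z)}{\Gamma(z+\frac12)\Gamma(z+a)},\quad
m_1(z)=\frac{\Gamma(z+1)}{\Gamma(z+\frac32)\Gamma(z+a+2)} .
$$
Since ${}_1F_2(a;a+\frac12,2a;-x^2/4)=\J_{a-1/2}(x/2)^2$
\cite[Section~10.8]{DLMF}, the series $S[m_0]$ and $S[m_1]$ are positive
multiples of $\J_{a-1/2}(x/2)^2$ and $\J_{a+1/2}(x/2)^2$. The density of
$m/m_0$ is
\begin{equation}\label{eq:one}
\Delta(t)+(1-e^{\gamma t})\frac{e^{-t/2}-e^{-\kappa t}}{1-e^{-t}},\quad
\Delta(t)=g_\kappa(\alpha t)-g_\kappa(t).
\end{equation}
It is nonnegative when $\gamma\leq0$ and $\kappa\geq1$. This proves the first
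assertion.

Now let $\lambda=6/5$, so that $\beta=0.4$ and $\gamma=0.1$. Choose $A>0$ so
that the cubic
$$
p(z)=(z+\tfrac12)(z+a)(z+a+1)+Az
$$
vanishes at $-\beta$. Its other roots are $-\rho_1\pm i\rho_2$, with
$$
\rho_1=a+0.55,\quad \rho_2^2=0.25a^2+0.15a-0.3025 .
$$
We have $m_0+Am_1=m_0\,p(z)/\{(z+\frac12)(z+a)(z+a+1)\}$. Hence, by
\eqref{eq:one}, the density of $m/(m_0+Am_1)$ is $\Delta-E_1-E_2$, where
\begin{align*}
E_1&=(e^{\gamma t}-1)e^{-3t/2}g_{\kappa-3/2}(t),\\
E_2&=e^{-\rho_1t}\bigl(e^{0.55t}+e^{-0.45t}-2\cos\rho_2t\bigr).
\end{align*}
It suffices to prove $E_1\leq\Delta/4$ and $E_2\leq3\Delta/4$.

The function
\begin{equation}\label{eq:gprime}
-g_\kappa'(s)=\kappa(\kappa-1)e^{-s}\int_0^1\tau(1-\tau+\tau e^{-s})^{\kappa-2}\,d\tau
\end{equation}
decreases. It is at least $e^{-s}g_{\kappa-1}(s)$, because
$g_\kappa=1+e^{-s}g_{\kappa-1}$. Therefore
$$
\Delta\geq\beta te^{-t}g_{\kappa-1}(t)=4\gamma te^{-t}g_{\kappa-1}(t)\geq4E_1 .
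$$
Next use $1-\tau+\tau e^{-s}\geq e^{-\tau s}$ in \eqref{eq:gprime}, and apply
Jensen's inequality in $\tau$ and then in $s\in[\alpha t,t]$. This gives
$$
\Delta\geq\frac{\kappa(\kappa-1)}5\,te^{-4(2\kappa-1)t/15}.
$$
Taylor's formula gives
$e^{0.55t}+e^{-0.45t}-2\leq(0.1t+0.2525t^2)e^{0.55t}$, so
$$
E_2\leq te^{-at}\{0.1+(0.25a^2+0.15a)t\}.
$$
The two exponential rates differ by $(7a+3.2)/15$. For $a\geq5/2$ we obtain
$$
\frac{E_2}\Delta\leq\frac5{\kappa(\kappa-1)}
\Bigl\{0.1+\frac{15a(a+0.6)}{4e(7a+3.2)}\Bigr\}
\leq\frac{5(0.1+0.207a)}{(a+0.1)(a-0.9)}<\frac34 .
$$
The last quotient decreases with $a$ and equals $3.0875/4.16$ at $a=5/2$.
\end{proof}

\subsection{The remaining estimates}

The next three propositions are proved in
Sections~\ref{sec:low}, \ref{sec:profile}, and~\ref{sec:high}, respectively.

\begin{proposition}\label{prop:low}
Let $\delta=0$ and $\Theta_d(\lambda)\geq1$. If $d=2$ and
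$\lambda\notin(1/2,1)$, or if $d=3$ and $\lambda\geq1$, then $F>0$.
\end{proposition}

\begin{proposition}\label{prop:profile}
If $\Psi_{b,c}\geq0$, then $\Psi_{b',c'}>0$ whenever $b'\geq b$, $c'\geq c$,
and $(b',c')\neq(b,c)$. For each $c>0$, one has $\Psi_{b,c}\geq0$ when $b$ is
large. The inequality $\Psi_{0,c}\geq0$ holds for large $c$ and fails for
small $c$.
\end{proposition}

\begin{proposition}\label{prop:scaling}
Consider a sequence of parameters with real $d\to\infty$, $\delta\geq0$, and
$$
\omega\beta\to c>0,\quad \delta/\omega\to b,\quad \omega=(d/2)^{2/3}.
$$
If $\Psi_{b,c}>0$ on $\mathbb R$, then eventually $F>0$. If $\Psi_{b,c}$ takes
a negative value, then eventually so does $F$.
\end{proposition}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The exact values.}
For $\lambda\leq1$, part (i) is in Proposition~\ref{prop:squares}. For
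$1<\lambda\leq6/5$ and $d\geq4$ we have $a\geq5/2$, so that proposition and
Lemma~\ref{lem:compare}(c) apply. For $d=3$, part (i) follows from (ii).
The conditions in (ii) are necessary by \eqref{eq:asym}. They are
sufficient by Propositions~\ref{prop:squares} and~\ref{prop:low}.

\emph{Zeros on the boundary.}
Let $d\in\{2,3\}$ and $\delta(\lambda)=k_d(\lambda)-\lambda-(d-1)/2$.
Nonnegativity of $F$ is a closed condition on the parameters. By
\eqref{eq:asym}, strict positivity together with $\delta>0$ is an open
condition. Hence, by Lemma~\ref{lem:compare}(a), $\delta(\lambda)$ is
continuous.

For $\lambda>\lambda_d$ we have $\delta(\lambda)>0$, so $F$ has at least one
positive zero when $\delta=\delta(\lambda)$. These zeros are locally bounded
in $\lambda$. They all tend to infinity as $\lambda\downarrow\lambda_d$,
because $F>0$ at $\lambda_d$.

Near $(\lambda,\delta)=(\lambda_d,0)$, write $I=|B|(\varrho-\cos\Phi)$. Since
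$\lambda_d>5/4$, formula \eqref{eq:asym} gives
$$
\log\varrho=\delta\log x+\log\Theta+O(x^{-6/5}),\quad
\Phi=x+\varphi+O(x^{-1}).
$$
The same error bounds hold for parameter derivatives, and each $x$-derivative
gains a factor $1/x$. Let $x$ be a large zero of $I\geq0$. Then
$\varrho(x)\leq1$, whereas $\varrho\geq1$ at a point of $[x/3,x/2]$ where
$\cos\Phi=1$. Thus $\delta=O(x^{-6/5})$. From $I'(x)=0$ we get
$\sin\Phi=O(x^{-2})$, so $\Phi$ is within $O(x^{-2})$ of $2\pi\mathbb Z$.
Near such points $\varrho-\cos\Phi$ is strictly convex. Distinct zeros are
therefore more than $\pi$ apart.

\emph{Nondifferentiability.}
Suppose the zero were unique for every $\lambda$ in some interval
$(\lambda_d,\lambda_d+\epsilon)$. It would then depend continuously on
$\lambda$. Its phase $\Phi$ would be continuous, close to $2\pi\mathbb Z$, and
unbounded, which is impossible. So there are values of $\lambda$ arbitrarily
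close to $\lambda_d$ with two zeros $x<x'$.

Suppose $\delta'=\delta'(\lambda)$ exists at such a value. At fixed $x$, the
function $\varrho-\cos\Phi$ has a minimum there along the boundary curve, so
$$
\frac{\partial\log\Theta}{\partial\lambda}
+\delta'\Bigl(\log x+\frac{\partial\log\Theta}{\partial\delta}\Bigr)
=O\bigl((1+|\delta'|)x^{-6/5}\bigr).
$$
The same holds at $x'$. The first term is bounded away from zero, by strict
log-concavity of $\Theta_d$. Hence $|\delta'|$ is of exact order $1/\log x$.
Subtracting the two relations gives $\log(x'/x)=O(x^{-6/5}\log x)$, contrary
to $x'-x>\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
The assertions on $b(c)$ and $c_*$ follow from
Proposition~\ref{prop:profile} and the continuity of \eqref{eq:Psi} in
$(b,c)$. Moreover, $\Psi_{b,c}>0$ for $b>b(c)$, and $\Psi_{b,c}$ takes a
negative value for $0\leq b<b(c)$. Part (ii) now follows from
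Proposition~\ref{prop:scaling} and \eqref{eq:lower}.

For (i), the range $\lambda\leq1$ is already known. Put
$\lambda_0=2-2c/\omega$. Given any sequence with $d\to\infty$ and
$1<\lambda\leq\lambda_0$, put $d_0=d+\lambda-\lambda_0\in[d-1,d]$. Since
$\Psi_{0,c}>0$, Proposition~\ref{prop:scaling} eventually gives $F>0$ for
$(d_0,\lambda_0)$ with $\delta=0$. Lemma~\ref{lem:compare}(c) transfers
nonnegativity to $(d,\lambda)$.
\end{proof}

Along $\lambda=2-2c/\omega$ one has $\Theta_d(\lambda)\to\infty$ for every
$c>0$. Thus the condition $\Theta_d\geq1$, which is decisive for $d=2,3$, is
not sufficient in high dimension.

\section{Analytic bounds in dimensions two and three}\label{sec:low}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
There are three cases:
$$
\begin{array}{llll}
\text{(A)}&d=2,&0.35\leq\lambda\leq0.5,&x_0=6.1;\\
\text{(B)}&d=2,&1\leq\lambda\leq1.28,&x_0=6.98;\\
\text{(C)}&d=3,&1\leq\lambda\leq1.35,&x_0=8.18.
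\end{array}
$$
We have $\sigma+1=\lambda+d+\frac12$ and $j_{5/2}>5.76$, $j_{7/2}>6.98$,
$j_{9/2}>8.18$. The zero $j_\nu$ is increasing and concave in $\nu$
\cite{Elbert}, so $x_0<j_{\sigma+1}$ in each case. By
Lemma~\ref{lem:compare}(b), it is enough to prove $N>|B|$ for $x\geq x_0$.

\smallskip
\noindent\emph{The oscillating part.}
For $\nu\in\{0,1/2\}$ and $z$ in the first quadrant,
$$
|H^{(1)}_\nu(z)|\leq\Bigl(\frac2{\pi|z|}\Bigr)^{1/2}e^{-\Im z}.
$$
For $\nu=1/2$ this is an equality. For $\nu=0$ it follows from Hankel's
integral \cite[Section~7.2]{Watson}, whose extra factor $(1+iu/(2z))^{-1/2}$
has modulus at most one. Put $\epsilon=(\lambda-1)_+$. Then
$$
|(1+is)^\lambda-1|=\lambda s\Bigl|\int_0^1(1+i\tau s)^{\lambda-1}d\tau\Bigr|
\leq\lambda s\Bigl(1+\frac{s^2}3\Bigr)^{\epsilon/2}.
$$
Since $\kappa\epsilon/2+(d-1)/4<1$, the arithmetic--geometric mean inequality
gives
$$
\Bigl(1+\frac{s^2}3\Bigr)^{\kappa\epsilon/2}(1+s^2)^{(d-1)/4}
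\leq1+\Bigl(\frac{\kappa\epsilon}6+\frac{d-1}4\Bigr)s^2 .
$$
Substitution in \eqref{eq:NB} yields
\begin{equation}\label{eq:V}
|B|\leq B_0\Bigl(1+\frac V{x^2}\Bigr),\quad
V=\Bigl(\frac{\kappa\epsilon}6+\frac{d-1}4\Bigr)(\kappa+1)(\kappa+2).
\end{equation}

\smallskip
\noindent\emph{The nonoscillating part.}
Let $\mathbb E$ denote the mean with respect to
$s^{\lambda+\nu+1}K_\nu(xs)\,ds$. Then $N=N_0\,\mathbb ER$, where
$$
R(s)=\frac{\Im[(1-s^\lambda e^{-i\pi\alpha})^\kappa]}{\kappa s^\lambda\sin\pi\alpha}.
$$
By \eqref{eq:Kmom} and the inequality
$\Gamma(y+h)\leq(y+h/2)^h\,\Gamma(y)$,
\begin{gather*}
\mathbb Es^\lambda=Mx^{-\lambda},\quad
M=\frac{2^\lambda\Gamma(1+\lambda)\Gamma(d/2+\lambda)}{\Gamma(1+\alpha)\Gamma(a)},\\
r:=\frac{\mathbb Es^{2\lambda}}{\mathbb Es^\lambda}
\leq\Bigl(\frac{2+d+5\lambda}{2x}\Bigr)^\lambda .
\end{gather*}
Thus $r<0.81$, $r<0.75$, and $r<0.72$ in the three cases. Put $\eta=\kappa-1$.

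In case (A), $\eta\leq0$. Write $1-s^\lambda e^{-i\pi\alpha}=\rho e^{i\theta}$
with $0<\theta<\pi$. Then
$$
R=\rho^{\eta}\frac{\sin\kappa\theta}{\kappa\sin\theta}\geq\rho^\eta
\geq1+\frac\eta2(\rho^2-1)
=1+|\eta|\Bigl(s^\lambda\cos\pi\alpha-\frac{s^{2\lambda}}2\Bigr).
$$
In cases (B) and (C), put $y=s^\lambda|\cos\pi\alpha|$. Then
$$
R=\int_0^1\Re\bigl[(1+y+i\tau s^\lambda\sin\pi\alpha)^\eta\bigr]\,d\tau .
$$
In case (B), $1/2\leq\eta<1$, and $\cos\eta\theta\geq\cos^\eta\theta$ gives
$$
R\geq(1+y)^\eta\geq1+\eta y-\tfrac12\eta(1-\eta)y^2 .
$$
In case (C), $1\leq\eta<2$, and Taylor's formula in $\tau$ gives
$$
R\geq1+\eta y-\tfrac16\eta(\eta-1)s^{2\lambda}.
$$
In both cases the mean of the last term is at most one tenth of
$\eta\,\mathbb Ey$. Indeed, $|\cos\pi\alpha|<0.43$ in case (B), and
$|\cos\pi\alpha|\geq1.49(\eta-1)$ in case (C). Therefore, for $x\geq x_0$,
\begin{equation}\label{eq:U}
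N\geq N_0\Bigl(1+\frac U{x^2}\Bigr),\quad
U=Mx_0^{2-\lambda}\times
\begin{cases}
|\eta|(\cos\pi\alpha-0.405)&\text{in (A)},\\
0.9\,\eta\,|\cos\pi\alpha|&\text{in (B), (C)}.
\end{cases}
\end{equation}
Since $U\geq0$ and $N_0=\Theta_dB_0\geq B_0$, it remains to check that
\begin{equation}\label{eq:finite}
(\Theta_d-1)x_0^2+U>V.
\end{equation}
This is done in Section~\ref{sec:table}.
\end{proof}

\section{The limiting profile}\label{sec:profile}

Let $L_c$ be the Landau density, the totally skewed stable density of index
one with two-sided Laplace transform $e^{c\zeta\log\zeta}$. It is positive,
and $L_c(Y)\sim cY^{-2}$ as $Y\to+\infty$; it decays faster than
exponentially at $-\infty$ \cite[Chapter~2]{Zolotarev}. It is also unimodal
\cite{Yamazato}. Consequently
\begin{equation}\label{eq:shift}
L_c(Y-s)\leq C(1+s)^2L_c(Y),\quad Y\in\mathbb R,\quad s\geq0,
\end{equation}
with $C$ depending on $c$. Formula \eqref{eq:Psi} reads
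$$
\Psi_{b,c}(Y)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}
e^{\zeta^3/3+b\zeta^2/2+c\zeta\log\zeta+\zeta Y}\,d\zeta .
$$
Two integrations by parts and the Riemann--Lebesgue lemma give
\begin{equation}\label{eq:tail}
\Psi_{b,c}(Y)-L_c(Y)=o(Y^{-2}),\quad |Y|\to\infty .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
Increasing $b$ or $c$ convolves $\Psi_{b,c}$ with a Gaussian or a Landau
density. This proves the first assertion. As $c\downarrow0$, $\Psi_{0,c}$
tends to $\Ai(-Y)$ in the sense of distributions, so it takes negative values
for small $c$.

\smallskip
\noindent\emph{Large $b$.}
Put $p=b/2$. Then $\Psi_{b,c}$ is the convolution of $L_c$ with
$$
A(Y)=e^{2p^3/3-pY}\Ai(p^2-Y).
$$
This function is positive for $Y\leq p^2$, and
$|A(p^2+s)|\leq e^{-p^3/3-ps}$ for $s\geq0$. For large $p$ it is at least
$p^{-1/2}/4$ on $[-1,0]$ \cite[Section~9.7]{DLMF}. By \eqref{eq:shift},
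$$
\frac{\Psi_{b,c}(Y)}{L_c(Y)}\geq\frac{p^{-1/2}}{16C}
-C\int_0^\infty(1+p^2+s)^2e^{-p^3/3-ps}\,ds>0
$$
when $p$ is large.

\smallskip
\noindent\emph{Large $c$, with $b=0$.}
Put $Y=c(t+\log c)$, so that $cL_c(Y)=L_1(t)$. Rescaling the integral and
integrating by parts twice gives
$$
c\,\Psi_{0,c}(Y)=L_1(t)+O\bigl(c^{-3}(1+t^2)^{-1}\bigr).
$$
For large $c$ this is positive at and to the right of the mode of $L_1$.

To the left of the mode, use
$\Psi_{0,c}(Y)=\int\Ai(s)L_c(Y+s)\,ds$. The part $s\geq0$ is positive. On
$s\leq0$ the factor $L_c(Y+s)$ increases from zero, so that part is a positive
mixture of the integrals
$$
\int_{-u}^0\Ai(s)\,ds=\frac13\int_0^{2u^{3/2}/3}\{J_{1/3}(v)+J_{-1/3}(v)\}\,dv .
$$
These are nonnegative, because $\int_0^xJ_\nu\geq0$ for $\nu>-1$ and $x>0$.
This last fact is the classical unweighted case of the Askey--Szeg\H{o}
inequality \cite[Theorem~A]{CCY2}.
\end{proof}

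\section{Uniform asymptotics in high dimension}\label{sec:high}

\begin{proof}[Proof of Proposition~\ref{prop:scaling}]
Below, $C$ and $c_1$ denote positive constants independent of $d$, which may
change from line to line. Put $\varepsilon=\beta/\alpha$ and
$y=\log(x^2/4)$, and define
$$
w(y)=e^{ay}S[m](x),\quad w_0(y)=(x/2)^{1/2-\delta}J_\sigma(x).
$$
By Lemma~\ref{lem:compare}(b) and \eqref{eq:mix},
$w(y)=\int w_0(y-t)\,d\mu(t)$, where $\mu\geq0$ has Laplace transform $P$.
Its mass at zero is $P(+\infty)=\alpha^\kappa$. For $0<\Re z<a$, the two-sided
Laplace transforms of $w_0$ and $w$ are $\Gamma(a-z)/\Gamma(z+\beta+\kappa)$
\cite[Section~10.22]{DLMF} and $\Gamma(a-z)m(z)$.

Put $\ell_1=\varepsilon\log\omega$, $\ell_2=-\psi(a)-\psi(\kappa)/\alpha$, and
$$
\mathcal A(z)=\frac{\Gamma(a-z)\Gamma(\kappa)e^{-\ell_2z}}{\Gamma(a)\Gamma(\kappa+z/\alpha)},\quad
\mathcal B(z)=\frac{\Gamma(1+z/\alpha)e^{-\ell_1z}}{\Gamma(1+\beta+z)} .
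$$
We study
$$
W(Y)=\frac{\Gamma(\kappa)}{\alpha\omega\Gamma(a)}\,w(y),\quad
Y=\omega(y+\ell_1+\ell_2),
$$
which has the sign of $F(x)$. With $z=\omega\zeta$, its Laplace transform in
the variable $\zeta$ is
\begin{gather*}
\Bigl(1+\frac\beta z\Bigr)\mathcal A(z)\mathcal B(z)=\mathcal N(z)P(z),\\
\mathcal N(z)=\frac{\Gamma(\kappa)\Gamma(a-z)e^{-(\ell_1+\ell_2)z}}
{\alpha\Gamma(a)\Gamma(z+\beta+\kappa)} .
\end{gather*}
At zero, $\log\mathcal A$ vanishes together with its first derivative.
Stirling's formula gives
\begin{equation}\label{eq:limits}
\mathcal A(\omega\zeta)\to e^{\zeta^3/3+b\zeta^2/2},\quad
\mathcal B(\omega\zeta)\to e^{c\zeta\log\zeta},
\end{equation}
locally uniformly on $\mathbb C$ and on $\mathbb C\setminus(-\infty,0]$,
respectively.

\smallskip
\noindent\emph{The left tail.}
Write $x=\sigma e^{Z/(2\omega)}$ and $K=(\sigma/2)^{1/2-\delta}\sigma^{-1/3}$.
We use the Airy approximation of $J_\sigma$ \cite[Section~10.19]{DLMF} and the
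bound $\sqrt x\,|J_\sigma(x)|\leq C\sigma^{1/6}$ \cite{Olenko}. For large $d$
they give
\begin{equation}\label{eq:w0}
w_0>0\ \ (Z\leq2),\quad w_0\geq c_1K\ \ (0\leq Z\leq1),\quad
|w_0|\leq CK\ \ (Z\geq0).
\end{equation}
In particular, $w>0$ for $Z\leq2$.

For real $\zeta\geq1$, consider the probability measure
$e^{-zt}d\mu(t)/P(z)$. Under it, $\omega t$ has mean
$T(\zeta)=-\omega P'(z)/P(z)$, which decreases to zero as $\zeta\to\infty$.
By \eqref{eq:Q}, the variance is at most
$\omega^2\varepsilon/(z-\alpha)\leq C/\zeta$. At $Z=T(\zeta)+\frac12$,
Chebyshev's inequality and \eqref{eq:w0} therefore give
\begin{align*}
w&\geq c_1K\mu\{|\omega t-T|\leq\tfrac12\}-CK\mu\{\omega t\leq T-\tfrac32\}\\
&\geq KP(z)e^{\zeta T}\bigl(\tfrac12c_1e^{-\zeta/2}-Ce^{-3\zeta/2}\bigr)>0
\end{align*}
for all $\zeta$ beyond a constant $\zeta_0$. Hence $w>0$ for
$Z\leq T(\zeta_0)$.

From $\psi(u)=\log u+O(1/u)$ and
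$\log\{\sigma^2/(4a\kappa)\}=O(1/\omega)$ we obtain
$$
T(\zeta_0)=\omega\varepsilon\log(\kappa/\omega)+O(1),\quad
Y=Z-T(\zeta_0)+O(1).
$$
So there is a constant $Y_1$ such that $W(Y)>0$ for $Y\leq-Y_1$. Also
$x\geq\sigma$ on any fixed half-line $Y\geq-Y_2$, once $d$ is large.

\smallskip
\noindent\emph{A comparison function.}
Let $W_0$ have Laplace transform $(1+\beta/z)\mathcal B(z)$. By Stirling's
formula and dominated convergence on $\Re\zeta=1$, we have $W_0\to L_c$
locally uniformly. Summing the residues at $z=-(n-1)\alpha$ gives the familiar
series of a stable density,
$$
W_0(Y)=\frac1{\pi\omega}\sum_{n=1}^\infty\gamma_n\sin(\pi n\beta)\,
e^{-(n-1)\alpha Y/\omega},\quad
\gamma_n=\frac{\Gamma(n\alpha)}{\Gamma(n)}\,\omega^{(n-1)\beta}.
$$
Here $\log\gamma_n=n\beta\{O(1)-\log(n\beta)\}+o(1)$. Thus $\gamma_n\leq C$ for
all $n$, and $\gamma_n\geq c_1$ for $n\beta\leq1$.

Let $Y\geq1$. The terms with $n\beta\leq1$ are nonnegative. Keep the first
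one and those with $n\leq\min\{\omega/Y,1/(2\beta)\}$, and bound the terms with
$n\beta>1$ by a geometric series. This gives
\begin{equation}\label{eq:W0}
W_0(Y)\geq c_1(\omega^{-2}+Y^{-2})-Ce^{-c_1Y},\quad Y\geq1 .
\end{equation}

\smallskip
\noindent\emph{Bounds on the imaginary axis.}
Let $z=i\tau$. The identity $|\Gamma(1+i\tau)|^2=\pi\tau/\sinh\pi\tau$ and the
beta integral give
\begin{equation}\label{eq:BN}
|\mathcal B(i\tau)|\leq Ce^{-\pi\varepsilon|\tau|/2},\quad
|\mathcal N(i\tau)|\leq C(1+|\tau|/d)^{-1/2}.
\end{equation}
For the second bound, note that $\beta+\kappa\geq a+\frac12$.

Put $\Lambda(\tau)=\log|\Gamma(\kappa+i\tau)/\Gamma(i\tau)|$. For $\tau\geq1$,
\begin{gather*}
\log|P(i\tau)|=\Lambda(\tau)-\Lambda(\tau/\alpha)+O(\beta\log d),\\
\Lambda'(\tau)\geq\sum_{j=0}^{\lfloor\kappa\rfloor-1}\frac\tau{j^2+\tau^2}
\geq\arctan\frac{\lfloor\kappa\rfloor}\tau .
\end{gather*}
Also $P'/P=O(d^2/\tau^2)$ for $|\tau|\geq d^2$. Therefore
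\begin{equation}\label{eq:P}
\begin{aligned}
|P(i\tau)|&\leq Ce^{-c_1\beta\min(|\tau|,d)},&&|\tau|\geq1,\\
|P(i\tau)-\alpha^\kappa|&\leq C\alpha^\kappa d^2/|\tau|,&&|\tau|\geq d^2 .
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{The difference $W-W_0$.}
The atom of $\mu$ contributes
$\alpha^{\kappa-1}\Gamma(\kappa)w_0/(\omega\Gamma(a))$ to $W$. We have
$$
\frac{\Gamma(\kappa)}{\Gamma(a)}\leq\Bigl(\frac{a+\kappa}2\Bigr)^{\kappa-a}
\leq C\sqrt d\,\Bigl(\frac\sigma2\Bigr)^\delta,
$$
and $\beta d$ is of order $d^{1/3}$. By \eqref{eq:w0}, this contribution is
$O(e^{-c_1d^{1/3}})$ for $x\geq\sigma$.

The rest of $W-W_0$ has transform
$$
\mathcal N(P-\alpha^\kappa)-(1+\beta/z)\mathcal B .
$$
It is regular at zero and absolutely integrable on vertical lines, so we may
invert it on $\zeta=i\xi$. Fix a smooth function $\chi$, equal to one on
$[-1,1]$ and supported in $[-2,2]$, and put
$$
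D_d(\xi)=\chi(\omega\xi/d)\Bigl(1+\frac\beta z\Bigr)\mathcal B(z)\{\mathcal A(z)-1\},
\quad z=i\omega\xi .
$$
By \eqref{eq:BN} and \eqref{eq:P}, the transform differs from $D_d$ by a
function of $L^1$ norm $O(e^{-c_1d^{1/3}})$.

On the support of $D_d$, the same bounds give
$|\mathcal B|+|\mathcal A\mathcal B|\leq Ce^{-c_1|\xi|}$. With primes denoting
$\xi$-derivatives, the standard estimates for $\psi,\psi',\psi''$ give
\begin{gather*}
(\log\mathcal A)''=O(1+|\xi|),\\
(\log\mathcal B)'=O(1+|\log|\xi||),\quad (\log\mathcal B)''=O(1/|\xi|).
\end{gather*}
By \eqref{eq:limits}, $(\mathcal A-1)/\xi^2$ and its first two derivatives are
bounded for $|\xi|\leq1$. Hence $D_d,D_d',D_d''$ are bounded by
$Ce^{-c_1|\xi|}$. For $\xi\neq0$ they converge to the transform of
$\Psi_{b,c}-L_c$ and its derivatives. Dominated convergence and two
integrations by parts yield
\begin{equation}\label{eq:final}
W=W_0+\Psi_{b,c}-L_c+\frac{o(1)}{1+Y^2}+O(e^{-c_1d^{1/3}}),
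\end{equation}
uniformly on every half-line $Y\geq-Y_2$.

\smallskip
\noindent\emph{Conclusion.}
By \eqref{eq:final}, $W\to\Psi_{b,c}$ locally uniformly. This proves the
assertion on negative values. By \eqref{eq:tail}, \eqref{eq:W0}, and
\eqref{eq:final}, there is a constant $Y_0$ such that $W>0$ on $[Y_0,\infty)$
for large $d$. We have already shown that $W>0$ on $(-\infty,-Y_1]$. If
$\Psi_{b,c}>0$, uniform convergence gives $W>0$ on $[-Y_1,Y_0]$ as well.
\end{proof}

\section{The finite numerical inequalities}\label{sec:table}

We verify \eqref{eq:finite}. Rounded to three decimals,
$$
\begin{array}{c|cccccccc}
\lambda&0.35&0.36&0.4&0.5&1&1.2&1.25&1.28\\\hline
\Theta_2&0.998&1.022&1.114&1.311&1.414&1.124&1.038&0.985
\end{array}
$$
and $\Theta_3$ takes the values $2$, $1.258$, $1.121$, $0.990$ at
$\lambda=1$, $1.25$, $1.3$, $1.35$. By log-concavity, the minimum of $\Theta_d$
on an interval is attained at an endpoint.

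The function $M$ increases with $\lambda$, since
$(\log M)'\geq\log2+\psi(1)>0$. The other factors in \eqref{eq:U}, and the
function $V$ in \eqref{eq:V}, are also monotone on each interval below. Each
entry is therefore obtained by evaluating the factors at endpoints. An entry
$1$ in the third column is the hypothesis of Proposition~\ref{prop:low}.
$$
\begin{array}{c|c|c|c|c|c|c}
d&\lambda&\Theta_d\geq&x_0^2>&M>&U\geq&V\leq\\\hline
2&[0.35,0.36]&1&37&1.18&1.40&1.34\\
2&[0.36,0.4]&1.02&37&1.18&0.85&1.38\\
2&[0.4,0.5]&1.11&37&0&0&1.5\\\hline
2&[1,1.2]&1.12&48&0&0&3.51\\
2&[1.2,1.25]&1.03&48&3.49&2.9&3.51\\
2&[1.25,1.28]&1&48&3.79&3.9&3.51\\\hline
3&[1,1.25]&1.25&66&0&0&9.3\\
3&[1.25,1.3]&1.12&66&4.56&8.5&9.3\\
3&[1.3,1.35]&1&66&4.98&10.3&9.3
\end{array}
$$
In every row $(\Theta_d-1)x_0^2+U>V$. This completes the proof of
Proposition~\ref{prop:low}.

\end{document}
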